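# Stable spatiotemporal solitons in Bessel optical lattices of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Bessel lattices (BLs) of any order stabilize three-dimensional (3D) solitons in self-focusing cubic media at every nonzero strength $p$, so that there is no stability threshold. Stable solitons exist at every norm below the largest norm of the fundamental family. A weak BL acts as a planar Coulomb potential: the cutoff of the propagation constant scales as $p^4$, and the largest stable norm *grows* as $p^{-2}$. Two stable branches coexist in arbitrarily deep lattices formed by a Bessel beam and a plane wave. Superpositions of coaxial BLs support any prescribed number of stable branches.

---

Lattice potentials are a standard means of controlling nonlinear waves in optical media and Bose-Einstein condensates. They matter most in 3D, where cubic self-attraction makes free-space solitons ("light bullets") unstable against collapse [1]. A lattice that depends on two coordinates can suppress this instability while leaving the soliton free to move along the third [2]. Nondiffracting Bessel beams [3] induce such lattices with axial symmetry, and were first applied to 2D solitons [4].

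Mihalache *et al.* [5] studied 3D solitons in the potentials $pJ_0(\sqrt{2\beta}\,r)$ and $pJ_0^2(\sqrt{2\beta}\,r)$. Using simulations and a Gaussian approximation, they found one or two stability intervals above a threshold strength, estimated as $p\approx0.12\beta$ for the first potential. They also anticipated stability in higher-order BLs. Later numerical work covered BLs with modulated nonlinearity, including higher orders [6], and related the stability of bullets in moiré lattices to localized linear modes [7]. The closest rigorous results concern parabolic transverse traps. There, stable solitons are known at small norm [8], and uniqueness and the stability type are known near the ends of the family [9]. These results do not cover a potential that decays slowly and changes sign infinitely often.

Here we remove the threshold for BLs of all orders (Theorem 1), obtain the weak-lattice laws for the cutoff and the stable range of norms (Theorem 2), and lift the limit of two stable branches (Theorem 3). We use the relation between stability and convexity of the action [10,11], and the characterization of ground-state norms as slopes of the action, developed in Refs. [12]. The substitution that exposes the attraction hidden in an oscillating potential is also known in spectral theory [13].

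The model is that of Ref. [5],

$$
i q_\xi=-\tfrac12\Delta q-|q|^2q-\Pi(x)q, \tag{1}
$$

where $x=(\eta,\zeta)$, $r=|x|$, and $\Delta=\Delta_\perp+\partial_\tau^2$. The potential is real and continuous, and vanishes at infinity. We write $k=\sqrt{2\beta}$. Equation (1) is locally well posed in $H^1(\mathbb R^3)$, and solutions continue as long as their $H^1$ norm stays bounded [14]. It conserves the norm and the Hamiltonian,

$$
U=\|q\|_2^2,\qquad H=\int\left(\tfrac12|\nabla q|^2-\Pi|q|^2-\tfrac12|q|^4\right).
$$

Let $-b_{\rm co}\le0$ be the bottom of the spectrum of $-\frac12\Delta_\perp-\Pi$. If $b_{\rm co}>0$, this is a simple isolated eigenvalue. For $b\ge b_{\rm co}$, define

$$
Q_b(u)=\int\left[\tfrac12|\nabla u|^2+(b-\Pi)|u|^2\right],\qquad
\sigma(b)=\inf_{u\ne0}\frac{Q_b(u)}{\|u\|_4^2},\qquad d(b)=\tfrac12\sigma(b)^2. \tag{2}
$$

A *fundamental soliton* is a minimizer $w$ normalized by $\|w\|_4^2=\sigma(b)>0$. It is positive up to a constant phase, and $we^{ib\xi}$ solves Eq. (1). Its action $H+bU=d(b)$ is the least among all solitons with that $b$. In free space, scaling gives $d=d_{\rm f}(b)\equiv2U_0\sqrt b$, where $U_0\approx6.68$ is the known norm of the 3D soliton at $b=1$.

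We call a nonempty set of fundamental solitons *stable* if it has two properties:

- Solutions that start sufficiently close to the set in $H^1$ exist for all $\xi$ and remain arbitrarily close to it. This is nonlinear stability in the sense of Ref. [11], with no symmetry imposed on perturbations.
- No member of the set has a perturbation eigenvalue $\delta$ with ${\rm Re}\,\delta\neq0$. This is the criterion used in Ref. [5].

We begin with the variational problem (2), without adopting an ansatz. As an infimum of affine functions, $\sigma$ is concave. Moving a trial function to $r=\infty$ gives $d\le d_{\rm f}$. With $P=\sup\Pi$, we also have $d(b)\ge d_{\rm f}(b-P)$ for $b\ge P$. Thus $\sigma$ is unbounded and strictly increasing, and it is positive and continuous for $b>b_{\rm co}$.

**Lemma 1.** *Let the lowest transverse eigenvalue be simple and isolated, with normalized eigenfunction $\varphi$. Put $A=1/\int\varphi^4$, $s=b-b_{\rm co}$ and $a=4\sqrt2/3$. Then*

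$$
d(b)\le aAs^{3/2},\qquad d(b)=aAs^{3/2}[1+o(1)]\quad(s\to0). \tag{3}
$$

*The same holds in a hard-wall annulus and in a 2D parabolic trap. In a 1D parabolic trap, $d\ge cs$ for small $s$, with $c>0$.*

*Proof.* Write $u=\varphi(x)f(\tau)+u_\perp$, with $u_\perp$ orthogonal to $\varphi$ at each $\tau$. The form $Q_b$ splits accordingly. The sharp 1D inequality, attained by the sech soliton, gives

$$
Q_b(\varphi f)\ge(2aA)^{1/2}s^{3/4}\|\varphi f\|_4^2 .
$$

The case of equality yields the upper bound in (3). The spectral gap and Sobolev's inequality give $\|u_\perp\|_4^2\le CQ_b(u_\perp)$. By the triangle and Cauchy-Schwarz inequalities, $1/\sigma\le(2aA)^{-1/2}s^{-3/4}+C$, which proves the asymptotic formula. In a 1D trap, $f$ depends on two variables, and the same argument gives $1/\sigma\le Cs^{-1/2}+C$. ∎

Using a fundamental soliton $w$ as a trial function at a neighboring value $b'$ gives

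$$
d(b')\le d(b)+(b'-b)U(w)+O\big((b'-b)^2\big). \tag{4}
$$

Hence $d'(b+)\le U(w)\le d'(b-)$. We define $U_{\max}$ as the supremum of the slopes of chords of $d$, or equivalently of $d'(b-)$. No fundamental soliton has a larger norm. If $b_{\rm co}>0$, concavity of $\sigma$ and Lemma 1 give

$$
d'(b-)\le\frac{2d(b)}{s}\le\min\left\{2aA\sqrt s,\ \frac{4U_0\sqrt b}{s}\right\}, \tag{5}
$$

so $U_{\max}$ is finite.

The Vakhitov-Kolokolov (VK) criterion, $dU/db>0$, presupposes a smooth soliton family. The following version does not. Put $h_U(b)=d(b)-Ub$. We say that $h_U$ has a *well* on $I=[b_-,b_+]\subset(b_{\rm co},\infty)$ if its minimum $m$ on $I$ is smaller than both endpoint values.

**Lemma 2.** *If $h_U$ has a well on $I$, the fundamental solitons whose propagation constants minimize $h_U$ on $I$ form a stable set $K$. All of them have norm $U$.*

*Proof.* Let $b_*$ be a minimum point. Then $d(b_*)<d_{\rm f}(b_*)$. Otherwise the strictly concave function $d_{\rm f}-Ub\ge h_U$ would have an interior minimum at $b_*$.

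We first show that this strict inequality gives compactness. Write $\sigma=\sigma(b_*)$, and let $\|u_j\|_4^2\to\sigma$ and $Q_{b_*}(u_j)\to\sigma^2$. The sequence is bounded in $H^1$ and does not vanish in $L^4$. By Lions' lemma [15], a translated subsequence has a weak limit $u\neq0$. We may assume that the transverse shifts either are zero or tend to infinity. Set $\sigma_1=\sigma$ in the first case, and $\sigma_1=\sqrt{2d_{\rm f}(b_*)}>\sigma$ in the second.

Let $v_j$ be $u_j$ minus the shifted limit. Put $\alpha_1=\|u\|_4^2$ and, along a subsequence, $\alpha_2=\lim\|v_j\|_4^2$. The Brezis-Lieb splitting of the quartic integral [15] and the weak splitting of $Q_{b_*}$ give

$$
\alpha_1^2+\alpha_2^2=\sigma^2,\qquad \sigma^2\ge\sigma_1\alpha_1+\sigma\alpha_2 .
$$

Since $\alpha_1>0$, these relations force $\alpha_2=0$ and $\sigma_1=\sigma$. Then $Q_{b_*}(v_j)\to0$. So, up to shifts in $\tau$, a subsequence converges in $H^1$ to a fundamental soliton. In particular, $K$ is nonempty. Inequality (4), applied on both sides of $b_*$, shows that its members have norm $U$, and therefore $H=m$.

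Next consider the shell $\sigma(b_-)\le\|u\|_4^2\le\sigma(b_+)$. For $u$ in the shell, define $b\in I$ by $\sigma(b)=\|u\|_4^2$. Then

$$
H(u)=\left[Q_b(u)-\sigma(b)^2\right]+d(b)-b\,U(u), \tag{6}
$$

and the bracket is nonnegative. Suppose a sequence in the shell has $U(u_j)\to U$ and $H(u_j)\to m$. By (6), the bracket tends to zero and the corresponding $b_j$ approach the minimum points of $h_U$. The compactness just proved shows that $u_j$ approaches $K$.

On the boundary of the shell, Eq. (6) keeps $H$ above $m$ by a fixed amount when $U(u)$ is close to $U$. A solution starting near $K$ therefore never leaves the shell. Its $L^4$ norm and Hamiltonian bound its $H^1$ norm, so it is global. If solutions starting ever closer to $K$ reached a fixed distance from $K$, their values at those moments would form a sequence of the kind just considered. This is a contradiction.

Finally, take a positive $w\in K$. The linearized problem is

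$$
\delta f_1=L_-f_2,\qquad \delta f_2=-L_+f_1,
$$

with $L_-=-\frac12\Delta+b-\Pi-w^2$ and $L_+=L_--2w^2$. We have $L_-\ge0$, since $w$ is a positive zero mode. By (6), $w$ locally minimizes $H$ at fixed norm, so $L_+\ge0$ on functions orthogonal to $w$. If $\delta\ne0$, then $f_1\perp w$. For $z=\int f_1\bar f_2$ we obtain

$$
\delta z=\langle L_-f_2,f_2\rangle\ge0,\qquad \delta\bar z=-\langle L_+f_1,f_1\rangle\le0 .
$$

If $z=0$, then $L_-f_2=0$ and the mode vanishes. Otherwise $\delta^2\le0$. ∎

We now apply this criterion to lattices.

**Theorem 1.** *Let $\Pi$ have one of the following forms:*

*(a) $\Pi=pJ_n(kr)$, with $n=0,1,2,\dots$ and any $p\neq0$.*

*(b) $\Pi=W+\Pi_1$, where $\Delta_\perp W+k^2W=0$ and $\Pi_1\ge0$. Both terms are real, continuous and vanish at infinity, and they are not both zero.*

*Then $b_{\rm co}>0$, and there is a stable set of solitons of every norm $0<U<U_{\max}$. Moreover,*

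$$
U_{\max}\ge\frac{U_0}{\sqrt{P-b_{\rm co}}}. \tag{7}
$$

Class (b) includes the lattices $pJ_n(kr)\cos n\phi$, the lattices $pJ_n^2(kr)$ with $p>0$, and finite arrays of Bessel beams with a common $k$. It also includes the exact intensity pattern of a Bessel beam and a plane wave, with the constant background removed.

*Proof.* Substitute $u=e^{\theta(x)}v$, with $\theta$ real and bounded. Integration by parts gives

$$
Q_b(u)=\int e^{2\theta}\left[\tfrac12|\nabla v|^2+(b-V)|v|^2\right],\qquad
V=\Pi+\tfrac12\Delta_\perp\theta+\tfrac12|\nabla\theta|^2. \tag{8}
$$

The same identity holds in the transverse plane. To prove $b_{\rm co}>0$, it suffices to make the planar form negative at $b=0$.

In case (b), take $\theta=W/\beta$. The oscillating term cancels exactly, leaving $V=\Pi_1+|\nabla W|^2/(2\beta^2)$. This function is nonnegative and not identically zero. Let $v=1$ for $r<R$, let $v=2-\ln r/\ln R$ for $R<r<R^2$, and let $v=0$ beyond. Then $\int|\nabla v|^2=2\pi/\ln R$, so the form is negative for large $R$.

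In case (a), take $\theta=(p/\beta)J_n(kr)$. Bessel's equation gives

$$
V=\frac{p^2}{\beta}J_n'(kr)^2+\frac{pn^2}{2\beta}\frac{J_n(kr)}{r^2}. \tag{9}
$$

Let $v=\chi(r/R)$, with $\chi\ne0$ smooth and supported in $(1,2)$. The gradient term stays bounded as $R\to\infty$. By the large-argument asymptotics of $J_n$, the first term of (9) contributes at most $-cR$ with $c>0$, and the second contributes $O(R^{-1/2})$. Again the form is negative.

By (5), $h_U$ strictly decreases just above $b_{\rm co}$. If $U<U_{\max}$, some chord of $h_U$ has positive slope. Hence $h_U$ has a well, and Lemma 2 applies. The chord of $d$ from $b_{\rm co}$ to $2P-b_{\rm co}$, together with $d(b)\ge d_{\rm f}(b-P)$, gives (7). ∎

Equation (9) explains the apparent threshold. A Gaussian ansatz of radius $R$ averages $J_0(kr)$ to $e^{-\beta R^2/2}$, so it finds almost no attraction for broad solitons. The actual attraction is of second order in $p$, and its average decays only as $1/r$. This tail determines the weak-lattice limit. Let $d_{\rm C}$ be the action (2) for the Coulomb potential $\Pi=1/r$, and let $C_*$ be the supremum of its slopes.

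**Theorem 2.** *Fix $n$ and $\beta$, and put*

$$
Z=\frac{p^2}{\sqrt2\,\pi\beta^{3/2}}\ \ \text{for }\Pi=pJ_n(kr),\qquad
Z=\frac{p}{\pi\sqrt{2\beta}}\ \ \text{for }\Pi=pJ_n^2(kr),\ p>0 .
$$

*As $p\to0$,*

$$
b_{\rm co}=2Z^2[1+o(1)],\qquad U_{\max}=\frac{C_*+o(1)}{Z},\qquad\text{where}\quad\frac{U_0}{\sqrt8}\le C_*<\infty. \tag{10}
$$

Thus $b_{\rm co}\simeq p^4/(\pi^2\beta^3)$ in the lattice $pJ_n$, independently of the order $n$ and the sign of $p$. For small $|p|$, every norm up to $10\beta^{3/2}/p^2$ is carried by a stable soliton.

*Proof.* Multiply all three coordinates by $Z$, and put $\rho=Zr$ and $b=Z^2B$. With tildes marking rescaled quantities, $d=Z\tilde d$ and $U_{\max}=\tilde U_{\max}/Z$. We use (8) with the previous $\theta$ for $J_n$, and with $\theta=0$ for $J_n^2$. In both cases $e^{\theta}\to1$ uniformly, and

$$
\tilde V=\frac{f(k\rho/Z)}{\rho}+\tilde V_1,\qquad f(t)=\pi tJ_n'(t)^2\ \ \text{or}\ \ f(t)=\pi tJ_n(t)^2 .
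$$

Here $\tilde V_1$ is the rescaled last term of (9). It is absent for $n=0$ and for $J_n^2$.

Since $1/\rho=\nabla\cdot e_\rho$, integration by parts gives

$$
\int\frac{|v|^2}{\rho}\le2\|v\|_2\|\nabla_\perp v\|_2. \tag{11}
$$

The function $f$ is bounded, and $f(t)=1+\cos(2t+{\rm const})+O(1/t)$ at infinity. Therefore $F(t)=\int_0^t(f-1)$ satisfies $|F(t)|\le C\sqrt t$. With $t=k\rho/Z$, we have $(f-1)/\rho=\nabla\cdot[e_\rho F(t)/t]$. Another integration by parts, followed by (11), gives

$$
\left|\int\frac{f-1}{\rho}|v|^2\right|\le C\sqrt Z\,\|\rho^{-1/2}v\|_2\|\nabla v\|_2\le C\sqrt Z\,\|v\|_{H^1}^2 .
$$

For $n\ge1$, the function $J_n(kr)/r^2$ belongs to $L^{6/5}(\mathbb R^2)$. Hence $\|\tilde V_1\|_{6/5}=C|p|Z^{-1/3}=O(|p|^{1/3})$. Hölder's inequality and the embedding $H^1(\mathbb R^2)\subset L^{12}$, applied at each $\tau$, give $\int|\tilde V_1||v|^2\le C|p|^{1/3}\|v\|_{H^1}^2$.

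Let $Q^{\rm C}_B$ be the Coulomb form. These estimates, together with (11) and the boundedness of $f$, show that $\tilde Q_B(e^\theta v)-Q_B^{\rm C}(v)$ is $o(1)(\|v\|_{H^1}^2+B\|v\|_2^2)$. By (11),

$$
Q_B^{\rm C}(v)\ge\tfrac14\|\nabla_\perp v\|_2^2+\tfrac12\|v_\tau\|_2^2+(B-4)\|v\|_2^2. \tag{12}
$$

We can therefore absorb the error. For some $\epsilon\to0$, uniformly in $B\ge0$,

$$
(1-\epsilon)Q^{\rm C}_{B-\epsilon}(v)\le\tilde Q_B(e^\theta v)\le(1+\epsilon)Q^{\rm C}_{B+\epsilon}(v). \tag{13}
$$

The same inequalities hold in the plane. The planar Coulomb operator has the simple isolated lowest eigenvalue $-2$, with eigenfunction $e^{-2\rho}$. It follows that $B_{\rm co}\to2$, and that $\tilde\sigma\to\sigma_{\rm C}$ locally uniformly on $(2,\infty)$.

By (13), the transformed linear modes $e^{-\theta}\tilde\varphi$ form a minimizing family for the planar Coulomb energy. The spectral gap makes them converge in $H^1$, hence in $L^4$, to its ground state. So $\tilde A$ is bounded, and (5) holds for $\tilde d$ uniformly in $p$. The bound (5) also holds for $d_{\rm C}$, so $C_*<\infty$.

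Convergence of chords gives $\liminf\tilde U_{\max}\ge C_*>0$. For the converse, choose $B_p$ with $\tilde d'(B_p-)=\tilde U_{\max}+o(1)$. By the uniform bound (5), a subsequence converges to some $B\in(2,\infty)$. For small fixed $t>0$, concavity gives

$$
\tilde\sigma'(B_p-)\le\frac{\tilde\sigma(B_p)-\tilde\sigma(B-t)}{B_p-B+t}.
$$

Letting $p\to0$ and then $t\to0$, we obtain $\limsup\tilde U_{\max}\le d_{\rm C}'(B-)\le C_*$.

Finally, stretching the transverse coordinates by $\sqrt2$ in (12) gives $d_{\rm C}(B)\ge U_0\sqrt{B-4}$ for $B\ge4$. The chord from $B=2$ to $B=6$ has slope at least $U_0/\sqrt8$. ∎

We turn to the coexistence of stable branches, which produces the "swallowtail" in the Hamiltonian-versus-norm diagram of Ref. [5]. We say that a lattice has *$N$ stable branches* if, for each $U$ in an open interval, $h_U$ has wells on $N$ intervals with disjoint interiors. Lemma 2 then gives $N$ different stable sets with the same norm. Between neighboring wells $h_U$ has a maximum, so no two of these sets lie in a single range of $b$ where the VK condition holds. Let $c_0=-\min J_0\approx0.403$.

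**Theorem 3.** *(a) For each $\beta$ there is a real $\lambda$ such that, for all sufficiently large $p$, the lattice*

$$
\Pi=pJ_0^2(kr)-\left[(1-c_0)p-\lambda\sqrt p\right]J_0(kr) \tag{14}
$$

*has two stable branches.*

*(b) For every $N$, some finite sum $\Pi=\sum_l p_lJ_0(k_lr)$ has $N$ stable branches.*

Up to a constant, the potential (14) is the intensity of one Bessel beam combined with a plane wave of opposite phase.

*Proof.* Both parts use a standard localization formula [16]. Let $\chi_j(x)$ be smooth real functions with $\sum\chi_j^2=1$, and put $\Gamma=\frac12\sum|\nabla\chi_j|^2$. Then

$$
Q_b(u)=\sum_j\left[Q_b(\chi_ju)-\int\Gamma|\chi_ju|^2\right],\qquad \|u\|_4^2\le\sum_j\|\chi_ju\|_4^2 .
$$

Let $\sigma_j$ be the infimum (2) for the potential $\Pi+\Gamma$, taken over functions supported in ${\rm supp}\,\chi_j\times\mathbb R$. If these numbers are nonnegative, then

$$
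\sigma(b)\ge\inf_j\sigma_j(b). \tag{15}
$$

In particular, $b>b_{\rm co}$ whenever the right-hand side is positive.

(a) Write

$$
\Pi=pc_0-pG+\lambda\sqrt p\,J_0,\qquad G=(1-J_0)(J_0+c_0)\ge0 .
$$

The function $G$ vanishes only at the origin and on the circle where $J_0=-c_0$. Both zeros are quadratic, and $G\to c_0$ at infinity.

Multiply the coordinates by $p^{1/4}$, and put $b=pc_0+\sqrt p\,B$ and $U=\nu p^{-1/4}$. Subtract the constant $pc_0$ from the potential. As $p\to\infty$, the rescaled potential near the origin tends to a 2D parabolic trap with peak value $\lambda$ (a tube). Near the circle it tends to a 1D parabolic trap with peak value $-c_0\lambda$ (a sheet).

By choosing $\lambda$, we can put the cutoff of the tube any distance $\gamma>0$ below that of the sheet. Let $y$ be $B$ measured from the sheet's cutoff. The two limiting actions are $D_{\rm t}(y+\gamma)$ and $D_{\rm s}(y)$, where the functions $D_{\rm t}$ and $D_{\rm s}$ do not depend on $\lambda$. We claim that

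$$
y_{\rm co}\to0,\qquad \tilde d(y)\to\min\{D_{\rm s}(y),D_{\rm t}(y+\gamma)\}\quad(y>0). \tag{16}
$$

Compactly supported trial functions give the upper bound on $\tilde d$. They also make the form negative for each $y<0$, so $\liminf y_{\rm co}\ge0$.

For the lower bound, use (15) with cells of diameter at most $L$ and $\Gamma\le C/L^2$. Fix $L$, and consider any sequence of cells as $p\to\infty$. Along a subsequence, the cells may stay at bounded distance from the origin or from the circle. In that case the potential on them converges uniformly, after a rigid motion, to that of the tube or the sheet. Otherwise it tends uniformly to $-\infty$. This proves the lower bound with $y-C/L^2$ in place of $y$. Letting $L\to\infty$ proves (16), including $\limsup y_{\rm co}\le0$.

By Lemma 1, $D_{\rm s}(y)\ge cy$ on some interval $(0,y_3]$, while $0<D_{\rm t}(y)=o(y)$ as $y\to0$. We choose, in this order:

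- $0<\nu<\min\{c,\ D_{\rm t}(y_3)/y_3\}$;
- $y_2\in(0,y_3)$ and $\gamma>0$ with $D_{\rm t}(y_2+\gamma)<\nu y_2$;
- $y_1\in(0,y_2)$ with $\nu y_1<D_{\rm t}(\gamma)$.

The limit of $\tilde d-\nu y$ is then positive at $y_1$ and $y_3$, and negative at $y_2$. For large $p$ this gives a well on $[y_1,y_3]$. At the cutoff, the value of $\tilde d-\nu y$ tends to zero, and by (5) the function initially decreases. This gives another well below $y_1$. The inequalities are strict, so both wells persist for nearby $U$.

(b) Take the annuli $\Omega_j=\{4^j<r<2\cdot4^j\}$, $j=1,\dots,N$. Let $\mu_j$ be their lowest Dirichlet eigenvalues for $-\frac12\Delta_\perp$. By scaling, their effective areas $A_j=16^{j-1}A_1$ are distinct. In $\Omega_j$, place the constant potential

$$
P_j=\mu_j+1-\frac{t}{3A_j^2},
$$

with $t>0$ small. Let $d_j$ be the action in $\Omega_j\times\mathbb R$ with hard walls, and put $b=1+ty$ with $y\ge0$. By Lemma 1,

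$$
t^{-3/2}d_j\to aA_j\left(y+\frac1{3A_j^2}\right)^{3/2}\qquad(t\to0).
$$

Each limit is strictly convex and is tangent to the same line $3ay/2$, at $y_j=2/(3A_j^2)$. Their minimum therefore touches this line at exactly $N$ points and lies above it elsewhere.

Choose $N+1$ positive points that interlace the $y_j$, and set $U=\frac32a\sqrt t$. For small $t$, the function $\min_jd_j-Ub$ is smaller at each $y_j$ than at the two neighboring chosen points. Also $d_j<d_{\rm f}$ at all these points. Fix such a $t$. It remains to preserve these finitely many strict inequalities while passing to a Bessel sum.

Let $\Omega_j^\ell$ be the $\ell$-neighborhood of $\Omega_j$. Choose a radial partition $\chi_0,\dots,\chi_N$ in which, for $j\ge1$, $\chi_j=1$ on $\Omega_j^{\ell/2}$ and $\chi_j=0$ outside $\Omega_j^\ell$. Choose a continuous, compactly supported radial $\Pi$ such that $\Pi=P_j$ on $\Omega_j$, $\Pi\le P_j$ on $\Omega_j^{\ell/2}$, and $\Pi\le-\Gamma$ elsewhere. Trial functions and (15) give

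$$
\min\{d_{\rm f},d_1^\ell,\dots,d_N^\ell\}\le d\le\min_jd_j ,
$$

where $d_j^\ell$ is the hard-wall action in $\Omega_j^\ell$ with potential $P_j$. A radial map $C^1$-close to the identity takes $\Omega_j^\ell$ onto $\Omega_j$. Hence $d_j^\ell\to d_j$ as $\ell\to0$, and the inequalities hold for $d$ when $\ell$ is small.

Finite sums of the functions $J_0(k_lr)$, $k_l>0$, are uniformly dense among continuous radial functions that vanish at infinity. Indeed, a finite measure annihilating them defines a rotation-invariant planar measure with zero Fourier transform, so it is zero. A change of at most $\epsilon$ in $\Pi$ leaves the new $\sigma(b)$ between the old $\sigma(b-\epsilon)$ and $\sigma(b+\epsilon)$. A sufficiently close Bessel sum therefore retains all $N$ wells, and does so for all nearby $U$. ∎

In conclusion, we have shown that BLs of every order and every nonzero strength support stable 3D solitons, at all norms below the maximum of the fundamental family. In weak lattices this range expands without bound, following a Coulomb law that does not depend on the order. The number of coexisting stable branches can be arbitrarily large. The nonlinear stability proved here concerns sets of solitons, and we do not claim uniqueness within a set. The bound $U_{\max}$ is sharp among fundamental solitons only. The two intervals reported in Ref. [5] for the pure $J_0$ lattice at $p=5.5$ and $\beta=10$ remain a numerical result.

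For experiments, Theorem 2 indicates that a shallow lattice can be compensated by a wide aperture. In the lattice $pJ_n$, the relevant transverse scale $1/Z$ covers a number of rings of order $(\beta/p)^2$. Theorem 3(a) suggests that bistability in a deep lattice can be tuned through the relative amplitude of a single Bessel beam and a plane wave.

---

[1] B. A. Malomed, D. Mihalache, F. Wise, and L. Torner, J. Opt. B **7**, R53 (2005).

[2] B. B. Baizakov, B. A. Malomed, and M. Salerno, Phys. Rev. A **70**, 053613 (2004); D. Mihalache *et al.*, Phys. Rev. E **70**, 055603(R) (2004).

[3] J. Durnin, J. Opt. Soc. Am. A **4**, 651 (1987).

[4] Y. V. Kartashov, V. A. Vysloukh, and L. Torner, Phys. Rev. Lett. **93**, 093904 (2004).

[5] D. Mihalache, D. Mazilu, F. Lederer, B. A. Malomed, Y. V. Kartashov, L.-C. Crasovan, and L. Torner, Phys. Rev. Lett. **95**, 023902 (2005); arXiv:nlin/0506008.

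[6] F. Ye, Y. V. Kartashov, B. Hu, and L. Torner, arXiv:0906.3684.

[7] Y. V. Kartashov, arXiv:2209.02671.

[8] J. Bellazzini, N. Boussaïd, L. Jeanjean, and N. Visciglia, Commun. Math. Phys. **353**, 229 (2017).

[9] Y. Hong and S. Jin, arXiv:2107.05185; L. Song and H. Hajaiej, arXiv:2211.10058; X. Zhong, arXiv:2610.14585.

[10] N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron. **16**, 783 (1973); J. Shatah, Commun. Math. Phys. **91**, 313 (1983).

[11] T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).

[12] S. Dovetta, E. Serra, and P. Tilli, arXiv:2107.08655; C. De Coster, S. Dovetta, D. Galant, and E. Serra, arXiv:2411.10317. See also *On the mass of action ground states and applications*, arXiv:2612.39237.

[13] D. Damanik, R. Killip, and B. Simon, Commun. Math. Phys. **258**, 741 (2005); G. Raikov, arXiv:1501.06865.

[14] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, Providence, 2003), Chap. 4.

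[15] P.-L. Lions, Ann. Inst. H. Poincaré C **1**, 223 (1984), Lemma I.1; H. Brezis and E. Lieb, Proc. Am. Math. Soc. **88**, 486 (1983).

[16] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).
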